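# Limited Overlaps and First-Order Transductions of Minor-Closed Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which classes of graphs can be encoded in a minor-closed class by a first-order transduction. We prove that a minor-closed class transduces the graphs embeddable in a surface only if it already contains all of them. In particular, toroidal graphs, even those of maximum degree 3, are not transducible from planar graphs. The proof represents the encoded graph by connected pieces with *limited overlaps*, and then selects pieces that do not overlap. We also determine the minor-closed classes that transduce the graphs of tree-width at most $t$. It follows that the classes of $K_t$-minor-free graphs form a strict hierarchy.

## 1 Introduction

The transducibility problem for two classes of graphs $\mathcal C$ and $\mathcal D$ asks whether a single first-order (FO) formula can define every graph of $\mathcal D$ inside a suitably colored graph of $\mathcal C$. If it can, we say that $\mathcal C$ *transduces* $\mathcal D$. This relation compares classes by what FO logic can express in them [3, 19].

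For monadic second-order logic with edge set quantification, the corresponding order was described by Blumensath and Courcelle [2]. It is coarse, since planar graphs already transduce all graphs. The FO order is much finer, and it matters for algorithms: FO model-checking is fixed-parameter tractable on every class that does not transduce all graphs [5].

Separations in the FO order have been hard to obtain. Gajarský, Pilipczuk and Pokrývka [10] and Hliněný and Jedelský [14] showed that planar graphs do not transduce three-dimensional grids. Gajarský, Gładkowski, Jedelský, Pilipczuk and Toruńczyk [9] used the growth of weak coloring numbers to prove three more separations. The tree-width hierarchy is strict, $K_t$-minor-free graphs do not transduce $K_{t+2}$-minor-free graphs, and planar graphs do not transduce tree-width 4.

These invariants do not tell surfaces apart. The decompositions used against grids exist on every surface, and the known bounds on weak coloring numbers grow at the same rate for all surfaces [13]. Hliněný and Jedelský [15] therefore restated transducibility from a surface in terms of drawings, as a step towards the following problem: *do planar graphs transduce toroidal graphs?* To our knowledge it has remained open.

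We show that the answer is no. More generally, we determine for every surface which minor-closed classes transduce the graphs embeddable in it. We then do the same for the graphs of tree-width at most $t$. This sharpens the last two separations of [9] to $K_{t+1}$ and to tree-width 3, and both values are best possible.

Our method resembles the one that Courcelle, Gavoille and Kanté [4] used to construct short labels for FO queries. They make a formula local by Gaifman's theorem and cover the graph by pieces whose intersection graph has bounded degree. By coloring that intersection graph, they pass to subfamilies that behave like disjoint unions. We use such families to prove impossibility. By a result of [9], a transduction represents the vertices of a sparse graph by pieces of the source graph with limited overlaps. If we can select sufficiently many pieces that do not overlap, they form a minor of the source graph.

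The difficulty is that a graph may be folded onto itself, so that every possible selection overlaps. This happens for toroidal grids. Our new ingredient for surfaces is to assemble a graph from grids of very different sizes. A large grid has enough room to avoid everything that overlaps a small one, and the grids are joined by paths that are too short to be obstacles.

Section 2 fixes the terminology, and Section 3 recalls what we need about locality. Section 4 introduces representations with limited overlaps. Section 5 proves the theorem on surfaces, and Section 6 the theorem on tree-width.

## 2 Definitions

Graphs are simple and undirected. They are finite, except where Section 6 says otherwise. We write $[q]=\{1,\dots,q\}$. A graph is *subcubic* if its maximum degree is at most 3. A set of vertices is *connected* if it is nonempty and induces a connected subgraph. Two sets are *adjacent* if an edge joins them.

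A *model* of $H$ in $\Gamma$ is a family $(M_x)_{x\in V(H)}$ of pairwise disjoint finite connected sets, the *branch sets*, such that $M_x$ and $M_y$ are adjacent for every edge $xy$. If a model exists, $H$ is a *minor* of $\Gamma$. A minor-closed class is *proper* if it is not the class of all graphs. We let $\mathcal T_t$ be the class of graphs of tree-width at most $t$.

A *surface* is a compact connected 2-manifold without boundary. The graphs embeddable in a surface $\Sigma$ form a proper minor-closed class $\mathcal E(\Sigma)$. In a *drawing*, edges may cross, but an edge does not pass through a vertex and no three edges cross at one point.

A *colored graph* is a graph with finitely many unary predicates. For a formula $\varphi(x,y)$ and a colored graph $\Lambda$, the graph $\varphi(\Lambda)$ has the vertices of $\Lambda$, and distinct $u,v$ are adjacent in it if $\Lambda\models\varphi(u,v)\vee\varphi(v,u)$. We may always assume that $\varphi$ is symmetric. We let $\Gamma^{(a)}$ be obtained from $\Gamma$ by attaching $a$ new leaves to every vertex.

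**Definition 2.1 (Transduction).** A class $\mathcal C$ *transduces* a class $\mathcal D$ if there are an integer $a\ge0$ and an FO formula $\varphi(x,y)$ with the following property. Every $G\in\mathcal D$ is isomorphic to an induced subgraph of $\varphi(\Lambda)$, where $\Lambda$ is a coloring of $\Gamma^{(a)}$ for some $\Gamma\in\mathcal C$.

The leaves play the role of copies of a vertex, so this is the usual notion of transduction with copying.

**Definition 2.2 (Weak Reachability).** Given a linear order on the vertices of a graph, $W_r(u)$ is the set of vertices $w$ such that some path of length at most $r$ from $u$ to $w$ has $w$ as its smallest vertex. In particular, $u\in W_r(u)$.

We use the following two known results.

**Theorem 2.3 ([13]).** *For every proper minor-closed class and every $r$, there is $p$ such that each graph of the class has an order with $|W_r(u)|\le p$ for all $u$.*

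The same then holds for the graphs $\Gamma^{(a)}$, with $p+1$ in place of $p$: put the new leaves last.

**Theorem 2.4 (Sunflower Lemma [7]).** *For all $p$ and $s$, every sufficiently long sequence of sets of size at most $p$ has a subsequence of length $s$ in which all pairwise intersections are equal.*

## 3 Local First-Order Formulas and Separators

We need Gaifman's theorem [8] only for two vertices that are far apart. The following form results from splitting local formulas according to the distances between their arguments, as recalled in [4, Section 3].

**Theorem 3.1.** *For every $q$ there is $r$ such that, for every formula $\varphi(x,y)$ of quantifier rank at most $q$, there is $b$ with the following property. Every colored graph $\Lambda$ has a map $\tau:V(\Lambda)\to[b]$ such that, for $u$ and $v$ at distance more than $r$, the truth value of $\varphi(u,v)$ in $\Lambda$ depends only on $(\tau(u),\tau(v))$.*

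The radius $r$ does not depend on the number of colors. Thus we can remove a few vertices and record them by colors, without changing $r$. Say that $S$ *$r$-separates* two distinct vertices if every path of length at most $r$ between them meets $S$, possibly at an end. The next lemma is standard; see [20].

**Lemma 3.2.** *For every $\varphi(x,y)$ there is $r$ such that, for every $p$, there is $b$ with the following property. For every colored graph $\Lambda$ and every set $S$ of at most $p$ vertices, there is a map $\tau_S:V(\Lambda)\to[b]$ such that the truth value of $\varphi(u,v)$ depends only on $(\tau_S(u),\tau_S(v))$ whenever $S$ $r$-separates $u$ and $v$.*

**Proof.** For each $w\in S$, add one color for $w$ and one for its neighborhood. Then delete all edges incident with $S$. The old adjacency relation has a quantifier-free definition in the new graph, which depends only on $|S|$. Hence $\varphi$ can be rewritten with the same quantifier rank. Vertices that were $r$-separated by $S$ are now at distance more than $r$, and Theorem 3.1 applies. ∎

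## 4 Representations with Limited Overlaps

**Definition 4.1 (Representation).** A *representation* of $G$ in $\Gamma$ is a family $(B_v)_{v\in V(G)}$ of connected sets of $\Gamma$, called *pieces*, such that $B_u\cap B_v\neq\emptyset$ for every edge $uv$ of $G$. Its *intersection graph* has vertex set $V(G)$, and distinct $u,v$ are adjacent in it if $B_u\cap B_v\ne\emptyset$.

It is a *$k$-representation* if, in addition:

1. each $B_v$ has a *center* $c(v)$, from which all its vertices are at distance at most $k$ in $\Gamma[B_v]$;
2. each vertex of $\Gamma$ lies in at most $k$ pieces.

**Examples of Representations.**

1. Fold a cycle of even length two-to-one onto a path. Doing so in both coordinates maps a toroidal grid with even sides four-to-one onto a planar grid. The closed neighborhoods of the images form a 20-representation. So these toroidal grids are of no use for our purpose.

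2. Let a subcubic graph $G$ be drawn in $\Sigma$ with at most $\ell$ crossings on each edge. Turning the crossings into vertices gives a graph $\Gamma\in\mathcal E(\Sigma)$. Let $B_v$ consist of $v$ and all vertices of $\Gamma$ on the edges at $v$, ends included. An edge meets at most $\ell+5$ edges, counting itself. Hence the intersection graph of this representation has degree at most $6(\ell+5)$.

The following lemma is due to Gajarský et al. [9], who state it for classes of bounded expansion, in terms of congested shallow minors. We include a proof of the form that we use.

**Lemma 4.2 ([9]).** *Suppose that a proper minor-closed class $\mathcal C$ transduces $\mathcal D$, and that no graph of $\mathcal D$ has a $K_{s,s}$ subgraph. Then there is $k$ such that every $G\in\mathcal D$ has a set $Z$ of at most $k$ vertices for which $G-Z$ has a $k$-representation in a graph of $\mathcal C$.*

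**Proof.** Assume $s\ge2$. Let $a$, $\varphi$, $\Gamma$ and $\Lambda$ be as in Definition 2.1, so that $V(G)\subseteq V(\Lambda)$. Take $r$ from Lemma 3.2. Order $\Lambda$ so that $|W_{2r}(u)|\le p$ for all $u$, where $p$ does not depend on $G$, and write $W=W_r$.

The sets $X_w=\{u: w\in W(u)\}$ cover $\Lambda$, and each vertex lies in at most $p$ of them. A path witnessing $w\in W(u)$ stays in $X_w$. Hence each vertex of $X_w$ is within distance $r$ of $w$ in $\Lambda[X_w]$. Moreover, $W(u)\cap W(v)$ $r$-separates $u$ and $v$, since it contains the smallest vertex of every path of length at most $r$ between them.

For a set $S$, let $E_S$ be the set of edges $uv$ of $G$ with $W(u)\cap W(v)=S$. It is empty if $|S|>p$.

**Claim 4.3.** *Every matching in $E_S$ has at most $\mu$ edges, where $\mu$ depends on neither $G$ nor $S$.*

**Proof of Claim 4.3.** Suppose that the edges $u_iv_i$ form a sufficiently large matching. By Theorem 2.4, we may assume that the sets $W(u_i)\cup W(v_i)$ pairwise intersect in the same set $Y$. Then $S\subseteq Y$ and $|Y|\le2p$. By the pigeonhole principle, we can keep $s$ indices on which
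$$\big(\tau_S(u_i),\ \tau_S(v_i),\ W(u_i)\cap Y,\ W(v_i)\cap Y\big)$$
is constant. For $i\ne j$ we obtain
$$W(u_i)\cap W(v_j)=W(u_i)\cap W(v_j)\cap Y=W(u_i)\cap W(v_i)\cap Y=S.$$
By Lemma 3.2, $\varphi(u_i,v_j)$ has the same truth value as $\varphi(u_i,v_i)$. So $G$ contains $K_{s,s}$, a contradiction. ∎

Let $C_S$ be the set of ends of a maximal matching in $E_S$. It has at most $2\mu$ vertices and meets every edge of $E_S$. Put $Z=C_\emptyset$, and let $C(w)$ be the union of the sets $C_S$ over all nonempty $S$ with largest element $w$.

If such a set $S$ has $E_S\neq\emptyset$, then $S\subseteq W(u)$ for some $u$. Going from $w$ to $u$, and then to an element of $S$, shows that $S\subseteq W_{2r}(w)$. Hence $|C(w)|\le2^{p+1}\mu$. Also $C(w)\subseteq X_w$. For $u\in V(G)\setminus Z$, define
$$B_u=\{u\}\cup\bigcup_{w\,:\,u\in C(w)}X_w .$$
This set is connected, and its vertices are within distance $2r$ of $u$ in $\Lambda[B_u]$. Each vertex of $\Lambda$ lies in at most $1+p2^{p+1}\mu$ of these sets.

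An edge $uv$ of $G-Z$ belongs to $E_S$ for some nonempty $S$. Say that $u\in C_S$, and let $w=\max S$. Then $v\in X_w\subseteq B_u$, so $B_u$ meets $B_v$. We thus have a representation in $\Lambda$.

Finally, map each added leaf to its neighbor in $\Gamma$. The images of the pieces form a representation in $\Gamma$. Radii do not increase, and the bound on the number of pieces through a vertex is multiplied by at most $a+1$. ∎

For subcubic graphs, we now obtain the kind of overlap condition used in [4].

**Fact 4.4.** *If a subcubic graph has a $k$-representation in $\Gamma$, it has a representation in $\Gamma$ whose intersection graph has degree at most $k(3k+1)$.*

**Proof.** For every edge $uv$, fix a vertex of $B_u\cap B_v$. Replace $B_v$ by its center and shortest paths in $\Gamma[B_v]$ from the center to the at most three vertices fixed for the edges at $v$. Each piece now has at most $3k+1$ vertices, each lying in at most $k$ pieces. ∎

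For $X\subseteq V(G)$, let $B(X)=\bigcup_{v\in X}B_v$. We say that $X$ and $Y$ *overlap* if $B(X)\cap B(Y)\neq\emptyset$. The conditions of the next lemma are modeled on the definition of fat minors [11].

**Lemma 4.5.** *Fix a representation of $G$ in $\Gamma$, and a graph $H$. Suppose that $G$ has connected sets $M_i$ for $i\in V(H)$ and $P_e$ for $e\in E(H)$ such that:*

1. *$P_e$ is adjacent to $M_i$ and to $M_j$ when $e=ij$;*
2. *$M_i$ and $M_j$ do not overlap when $i\ne j$;*
3. *$P_e$ overlaps no $P_f$ with $f\ne e$, and no $M_l$ with $l\notin e$.*

*Then $H$ is a minor of $\Gamma$.*

**Proof.** The sets $B(M_i)$ are connected and pairwise disjoint. For $e=ij$, the connected set $B(P_e)$ meets $B(M_i)$ and $B(M_j)$. Take a shortest path between these two sets in $\Gamma[B(P_e)]$. Its inner vertices lie in no $B(M_l)$, and the paths for different edges are disjoint. Adding the inner vertices of each path to one of its two end sets gives a model of $H$. ∎

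## 5 Transductions of Graphs on Surfaces

**Theorem 5.1 (First Main Theorem).** *Let $\Sigma$ be a surface.*

1. *For every minor-closed class $\mathcal C$, the following are equivalent:*
   - *(a) $\mathcal C$ transduces the subcubic graphs of $\mathcal E(\Sigma)$;*
   - *(b) $\mathcal C$ transduces $\mathcal E(\Sigma)$;*
   - *(c) $\mathcal E(\Sigma)\subseteq\mathcal C$.*
2. *Let $\Sigma'$ be a surface with $\mathcal E(\Sigma)\not\subseteq\mathcal E(\Sigma')$. There are $\delta>0$ and arbitrarily large subcubic graphs $G\in\mathcal E(\Sigma)$ such that every drawing of $G$ in $\Sigma'$ has an edge with at least $|V(G)|^\delta$ crossings.*

Both parts rest on one construction. Let $H$ be a connected graph embedded in $\Sigma$, with vertex set $[h]$ and $h\ge2$. Let $N\ge4$ be a power of 2, and put
$$n_1=N,\qquad n_{i+1}=n_i^3 .$$
Choose disjoint discs around the vertices of $H$, joined by disjoint thin strips along its edges. We draw a graph $G_N$ in these discs and strips.

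*The discs.* In the disc of $i$, draw $n_i$ concentric cycles, the *rings*. Draw also $\deg_H(i)\,n_i$ radial paths from the innermost ring to the outermost one, the *spokes*. Where a ring meets a spoke, split the common vertex into an edge that both of them follow. One end of this edge takes the clockwise ring edge and the inward spoke edge, and the other end takes the anticlockwise ring edge and the outward spoke edge.

Call the resulting plane graph $Q_i$. It is subcubic and has at most $2hn_i^2$ vertices. Each vertex lies on exactly one ring and one spoke, and the outer end of each spoke has degree 2. Assign $n_i$ consecutive spokes to each strip leaving the disc, respecting the cyclic order of the strips.

*The strips.* Let $e=ij$ with $i<j$. In its strip, draw side by side $n_i$ complete binary trees, each with $n_j/n_i$ leaves. Join the $n_i$ roots, in order, to the outer ends of the $n_i$ spokes of $Q_i$ assigned to $e$. Join the $n_j$ leaves, in order, to the outer ends of the $n_j$ spokes of $Q_j$ assigned to $e$.

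The graph $G_N$ is subcubic and embedded in $\Sigma$. It has at most $N^\gamma$ vertices, where $\gamma$ depends only on $H$.

**Proposition 5.2.** *The following holds for all $N$ that are sufficiently large in terms of $H$. Let $Z$ be a set of at most $\sqrt N$ vertices of $G_N$. If $G_N-Z$ has a representation in a graph $\Gamma$ whose intersection graph has degree at most $\sqrt N$, then $H$ is a minor of $\Gamma$.*

**Proof.** We choose the sets of Lemma 4.5 at random. For every vertex $i$ of $H$, choose a ring of $Q_i$. For every edge $e$ of $H$, choose one leaf among all the leaves in its strip. All choices are uniform and independent.

Let $P_e$ be the path from the chosen leaf to the root of its tree. Its two ends are joined to one spoke in each of the two incident discs, and we say that $e$ *selects* these spokes. Let $M_i$ be the union of the chosen ring of $Q_i$ and the selected spokes of $Q_i$. These sets are connected, and they satisfy condition 1 of Lemma 4.5.

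For $e=ij$ with $i<j$, the tree containing $P_e$ is uniform among the $n_i$ trees. Thus the spoke selected in each of the two discs is uniform among those assigned to $e$. For every vertex $v$ it follows that
$$\Pr(v\in M_i)\le\frac2{n_i}\le\frac2N,\qquad \Pr(v\in P_e)\le\frac1N .$$
Moreover, every $P_e$ has at most $L=1+\log_2n_h$ vertices, and $L=O(\log N)$.

Put $B_v=\emptyset$ for $v\in Z$, so that overlapping is defined for all sets. For any set $X$, at most $\sqrt N\,|X|$ vertices outside $X$ overlap $X$. We bound the probabilities of three kinds of failure.

- *A chosen set meets $Z$.* A vertex lies in only one disc or strip, so this has probability at most $\sqrt N\cdot2/N$.

- *$M_i$ and $M_j$ overlap, where $i<j$.* Then $M_j$ contains a vertex that overlaps the whole set $V(Q_i)$, which is not random. Since $n_j\ge n_i^3\ge Nn_i^2$, this has probability at most
$$\sqrt N\cdot 2hn_i^2\cdot\frac2{n_j}\le\frac{4h}{\sqrt N}.$$

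- *$P_e$ overlaps $P_f$ with $f\ne e$, or $M_l$ with $l\notin e$.* The second set does not depend on the choice made for $e$. Condition on that choice. At most $\sqrt N L$ vertices outside $P_e$ overlap it, so the probability is at most $2L/\sqrt N$.

Each bound tends to 0 as $N$ grows, and the number of events depends only on $H$. Hence, for large $N$, some choice avoids them all. Lemma 4.5, applied to $G_N-Z$, gives the result. ∎

**Proof of Theorem 5.1 (1).** Clearly (c) implies (b), and (b) implies (a). Assume (a). We may suppose that $\mathcal C$ is proper. Subcubic graphs contain no $K_{4,4}$, so Lemma 4.2 provides an integer $k$.

Every graph of $\mathcal E(\Sigma)$ is a subgraph of a connected graph $H\in\mathcal E(\Sigma)$ with at least two vertices. It suffices to prove that each such $H$ belongs to $\mathcal C$. Take $N$ large enough for Proposition 5.2, with $\sqrt N\ge k(3k+1)$. After deleting at most $k$ vertices, $G_N$ has a $k$-representation in some $\Gamma\in\mathcal C$. By Fact 4.4 and Proposition 5.2, $H$ is a minor of $\Gamma$. ∎

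**Proof of Theorem 5.1 (2).** Choose a connected graph $H\in\mathcal E(\Sigma)\setminus\mathcal E(\Sigma')$, and let $N$ be large. Consider a drawing of $G_N$ in $\Sigma'$ with at most $\ell$ crossings on each edge. By the second example of Section 4, $G_N$ has a representation in some $\Gamma\in\mathcal E(\Sigma')$ whose intersection graph has degree at most $6(\ell+5)$.

Since $H$ is not a minor of $\Gamma$, Proposition 5.2 forces $6(\ell+5)>\sqrt N$. As $|V(G_N)|\le N^\gamma$, we can take $\delta=1/(3\gamma)$. ∎

**Corollary 5.3.** *The class $\mathcal E(\Sigma')$ transduces $\mathcal E(\Sigma)$ if and only if $\mathcal E(\Sigma)\subseteq\mathcal E(\Sigma')$.*

Since $K_5$ is toroidal, planar graphs do not transduce toroidal graphs. More generally, graphs of genus at most $g$ do not transduce graphs of genus at most $g+1$. Orientability matters too. Projective-planar graphs have unbounded orientable genus [1], so they are not transducible from the graphs on any fixed orientable surface.

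## 6 Extension to Graphs of Bounded Tree-Width

For tree-width, containment is no longer necessary. A smaller class plays the role that $\mathcal E(\Sigma)$ played above.

**Definition 6.1 (The Classes $\mathcal R_t$).** Let $\mathcal R_0$ be the class of edgeless graphs. For $t\ge1$, a graph belongs to $\mathcal R_t$ if it can be built from an edgeless graph, whose vertices are the *roots*, by repeating the following step: choose a vertex $x$, add a disjoint connected graph of $\mathcal R_{t-1}$, and join $x$ to all its vertices.

Graphs of this form were used by Grohe et al. [12] to bound weak coloring numbers from below. Hodor, La, Micek and Rambaud [16] study them through the notion of rooted 2-treedepth. The following properties are immediate.

1. $\mathcal R_t\subseteq\mathcal T_t$, and $\mathcal R_t$ is closed under disjoint unions.
2. $\mathcal R_t$ contains $K_{t+1}$, and every $K_{t,n}$ is a subgraph of one of its members.
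3. A connected member has one root. For $t\geq1$, every member is a subgraph of a connected member.
4. Identifying the root of a connected member of $\mathcal R_t$ with any vertex of another member gives a member of $\mathcal R_t$. We call this *gluing*.

**Theorem 6.2 (Second Main Theorem).** *Let $t\ge1$. For every minor-closed class $\mathcal C$, the following are equivalent:*

- *(a) $\mathcal C$ transduces $\mathcal T_t$;*
- *(b) $\mathcal C$ transduces $\mathcal R_t$;*
- *(c) $\mathcal R_t\subseteq\mathcal C$.*

We begin with the positive direction. It uses the familiar breadth-first layering of chordal graphs [17, 18].

**Lemma 6.3.** *The class $\mathcal R_t$ transduces $\mathcal T_t$.*

**Proof.** Let $G$ be a chordal graph with clique number at most $t+1$. We construct a graph $\Gamma\in\mathcal R_t$ on $V(G)$, a map $\lambda:V(G)\to\mathbb Z_3^t$, and partial functions $p_1,\dots,p_t$ on $V(G)$ with two properties.

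- (i) The edges of $\Gamma$ are the pairs $\{v,p_j(v)\}$. The vector $\lambda(p_j(v))$ agrees with $\lambda(v)$ in the coordinates before $j$, and is smaller by 1 in coordinate $j$.
- (ii) Every nonempty clique of $G$ has a vertex from which each vertex of the clique is reached by at most $t$ applications of the functions $p_j$.

We use induction on $t$, the case $t=0$ being trivial. Components are treated separately, so assume that $G$ is connected. Let $L_0,L_1,\dots$ be the distance layers from a vertex. Each layer has clique number at most $t$. Otherwise, contracting the earlier layers would give a $K_{t+2}$ minor in a graph of tree-width at most $t$.

Apply the induction hypothesis to every component $K$ of every $G[L_i]$, obtaining $\Gamma_K\in\mathcal R_{t-1}$. Number the resulting functions and coordinates from 2 to $t$. Let the first coordinate of $\lambda$ be $i$ modulo 3.

For $i\ge1$, the set $N_K$ of neighbors of $K$ in $L_{i-1}$ is a clique. Indeed, two nonadjacent ones would be joined by an induced path through $K$ and by an induced path through $L_0\cup\dots\cup L_{i-2}$. These paths would form an induced cycle of length at least 4.

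Let $a_K\in N_K$ be the vertex given by (ii) in the component of $G[L_{i-1}]$ containing $N_K$. Set $p_1(v)=a_K$ for all $v\in K$. Let $\Gamma$ be the union of the graphs $\Gamma_K$, each completely joined to $a_K$ when $i\ge1$. Then $\Gamma\in\mathcal R_t$, and (i) holds.

For (ii), consider a clique and the last layer $L_i$ that it meets. Its part in $L_i$ lies in one component $K$, and we take the vertex given by induction for this part. The rest of the clique lies in $N_K$. It is reached by applying $p_1$ and then at most $t-1$ further functions.

By (i), each relation $y=p_j(x)$ is definable in $\Gamma$ colored by $\lambda$. Now every $G'\in\mathcal T_t$ is a spanning subgraph of a chordal graph $G$ as above. For each composition $f$ of at most $t$ of the functions, mark by a new color $C_f$ the vertices $v$ for which $f(v)$ is a neighbor of $v$ in $G'$. By (ii), applied to the edges, $G'=\varphi(\Gamma)$ for the formula $\varphi(x,y)=\bigvee_f\big(C_f(x)\wedge y=f(x)\big)$. ∎

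The other direction needs a Ramsey-type property of $\mathcal R_t$.

**Lemma 6.4.** *For every connected $H\in\mathcal R_t$ and every $q\ge1$, there is a connected $H'\in\mathcal R_t$ with the following property. For every map $\chi$ from $V(H')$ to a linearly ordered set of size $q$, there is a model of $H$ in $H'$ such that $\chi$ has the same minimum on all its branch sets.*

**Proof.** For $q=1$, take $H'=H$. For $q>1$, glue to every vertex of $H$ a copy of the graph obtained for $q-1$. If the least value occurs in every copy, use the copies as branch sets. Otherwise, apply the induction hypothesis in a copy where it does not occur. ∎

Degrees are now unbounded, so a piece may overlap arbitrarily many others. It is convenient to work with infinite graphs, to which Definition 4.1 applies unchanged.

Let $U_0$ be a single vertex. For $t\ge1$, let $U_t$ be the countable graph generated from one vertex by the following rule. Every vertex $g$, whenever it was created, receives infinitely many new copies of $U_{t-1}$, each completely joined to $g$. By induction on $t$, every finite subgraph of $U_t$ is a subgraph of a member of $\mathcal R_t$.

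Given a representation, a *marking* is a map $m$ with $m(v)\in B_v$ for all $v$. A model is *$m$-marked* if each of its branch sets contains a value of $m$.

**Proposition 6.5.** *Let $U_t$ have a $k$-representation in a possibly infinite graph $\Gamma$, and let $m$ be a marking. Then every connected $H\in\mathcal R_t$ has an $m$-marked model in $\Gamma$.*

**Proof.** We use induction on $t$. For $t=0$, a single marked vertex suffices. Let $t\ge1$. We first find, in each piece, a vertex at which a model can be extended while avoiding any finite set. The end of the argument obtains an apex from distance layers, as in Eppstein's work on local tree-width [6].

**Claim 6.6.** *For every $g\in V(U_t)$ and every marking $m'$, there is $z\in B_g$ with the following property. For every connected $J\in\mathcal R_{t-1}$ and every finite $F\subseteq V(\Gamma)\setminus\{z\}$, the graph $\Gamma-F$ contains an $m'$-marked model of $J$ and a finite connected set $A\ni z$ that is disjoint from, and adjacent to, every branch set.*

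**Proof of Claim 6.6.** Suppose that each $z\in B_g$ has a counterexample $(J_z,F_z)$. Define finite sets
$$Y_0=\{c(g)\},\qquad Y_{j+1}=Y_j\cup\bigcup_{z\in Y_j\cap B_g}F_z .$$
Put $Y=Y_{k+1}$ and $I=Y_k\cap B_g$. Glue the graphs $J_z$, for $z\in I$, at their roots, obtaining a connected $J\in\mathcal R_{t-1}$. Order $I$ arbitrarily, and order $[3k]\times I$ lexicographically. Let $J'$ be given by Lemma 6.4 for $J$ and $q=3k|I|$.

Only finitely many pieces meet $Y$. Hence some copy $U'$ of $U_{t-1}$ joined to $g$ has all its pieces in $\Gamma-Y$. By induction, $\Gamma-Y$ contains a model $(M_x)$ of $J'$ in which each branch set contains $m'(v)$ for some $v\in V(U')$.

For $z\in I$, let $d_z(X)$ be the distance from $z$ to a set $X$ in $\Gamma-F_z$. We show that for each $x$ there is $z\in I$ with $1\le d_z(M_x)\le3k$.

Let $m'(v)\in M_x$, with $v\in V(U')$. Since $B_g$ meets $B_v$, there is a walk $P$ from $c(g)$ to $m'(v)$ made of at most $k$ steps in $B_g$, followed by at most $2k$ steps in $B_v$. The second part avoids $Y$. Thus the sets $V(P)\cap Y_j$, for $0\le j\le k+1$, form an increasing chain of nonempty subsets of $B_g$ of size at most $k+1$. It follows that $V(P)\cap Y_j=V(P)\cap Y_{j+1}$ for some $j\le k$.

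Let $z$ be the last vertex of $P$ in $Y_j$. Then $z\in I$, and the rest of $P$ avoids $Y_{j+1}\supseteq F_z$. So $d_z(M_x)\le3k$. Also $d_z(M_x)\ge1$, because $M_x$ avoids $Y$.

Let $\chi(x)$ be the least pair $(i,z)\in[3k]\times I$ with $d_z(M_x)=i$. By Lemma 6.4, $J$ has a model in $J'$ such that $\chi$ has the same minimum $(i,z)$ on all its branch sets. Taking unions of the corresponding sets $M_x$ gives an $m'$-marked model $(M'_y)$ of $J$ in $\Gamma-Y$.

We have $d_z(M'_y)=i$ for every $y$. Indeed, one of the sets $M_x$ forming $M'_y$ is at distance exactly $i$, and one at a smaller distance would have $\chi(x)<(i,z)$.

For each $y$, take a shortest path from $z$ to $M'_y$ in $\Gamma-F_z$ and remove its last vertex. Let $A$ be the union of these paths. It is finite and connected, contains $z$, and is adjacent to every $M'_y$. Its vertices are at distance less than $i$ from $z$ in $\Gamma-F_z$, so it meets no $M'_y$. Since $F_z\subseteq Y$ and $J_z$ is a subgraph of $J$, this contradicts the choice of $(J_z,F_z)$. ∎

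Put $m_0=m$. Let $m_{j+1}(g)$ be the vertex given by Claim 6.6 for $g$ and the marking $m_j$. Each $m_j$ is a marking. We say that its values have *rank* $j$; a vertex may have several ranks.

Fix a construction of $H$ as in Definition 6.1. Give the root depth 0, and give the vertices added at $x$ depth one more than that of $x$. Let $d$ be the largest depth. We build a model along this construction, so that the branch set of each vertex of depth $j$ contains a vertex of rank $d-j$.

For the root, take a single vertex of rank $d$. Suppose that the next step joins $J\in\mathcal R_{t-1}$ to a vertex $x$ of depth $j<d$. Take a vertex $z$ of rank $d-j$ in the branch set of $x$. Apply Claim 6.6, with $F$ the set of all vertices used so far other than $z$. Add $A$ to the branch set of $x$, and use the new $m_{d-j-1}$-marked model for $J$. This preserves the requirement.

It remains to make the model $m$-marked. Suppose that a branch set contains a vertex $z$ of rank $j>0$. Apply the claim in the same way with $J=K_1$, and add both $A$ and the new set to this branch set. It now contains a vertex of rank $j-1$. After finitely many such steps, every branch set contains a vertex of rank 0. ∎

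**Proof of Theorem 6.2.** By Lemma 6.3, (c) implies (a). Since $\mathcal R_t\subseteq\mathcal T_t$, (a) implies (b).

Assume (b), with $\mathcal C$ proper. Graphs of $\mathcal R_t$ contain no $K_{t+1,t+1}$, so Lemma 4.2 provides an integer $k$. Apply that lemma to $k+1$ disjoint copies of a graph of $\mathcal R_t$. One copy avoids $Z$. Hence every graph of $\mathcal R_t$, and therefore every finite subgraph of $U_t$, has a $k$-representation in a graph of $\mathcal C$.

Consider the language of graphs, extended by a unary predicate $B_v$ and a constant $c(v)$ for each $v\in V(U_t)$. Write down the axioms of simple graphs and the following FO sentences:

- for each $v$: $c(v)\in B_v$, and every element of $B_v$ is joined to $c(v)$ by a path of length at most $k$ within $B_v$;
- for each edge $uv$ of $U_t$: $B_u$ and $B_v$ intersect;
- for any $k+1$ distinct vertices of $U_t$: their predicates have no common element;
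- for each finite graph outside $\mathcal C$: it does not occur as a subgraph.

Finitely many of these sentences mention only finitely many vertices of $U_t$, so they are satisfiable. By the compactness theorem, $U_t$ has a $k$-representation in a graph $\Gamma$ all of whose finite subgraphs belong to $\mathcal C$.

By Proposition 6.5, every connected $H\in\mathcal R_t$ is a minor of a finite subgraph of $\Gamma$, so $H\in\mathcal C$. Every member of $\mathcal R_t$ is a subgraph of a connected one, and (c) follows. ∎

**Corollary 6.7.** *Let $t\ge1$.*

1. *The $K_{t+1}$-minor-free graphs do not transduce $\mathcal T_t$. In particular, they do not transduce the $K_{t+2}$-minor-free graphs.*
2. *For every surface $\Sigma$, the class $\mathcal E(\Sigma)$ transduces $\mathcal T_t$ if and only if $t\le2$.*

**Proof.** For (1), we have $K_{t+1}\in\mathcal R_t$, and graphs of $\mathcal T_t$ have no $K_{t+2}$ minor. For (2), graphs of $\mathcal T_2$ are planar. On the other hand, $K_{3,n}$ is a subgraph of a member of $\mathcal R_3$, and by Euler's formula it does not embed in $\Sigma$ for large $n$. ∎

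## 7 Conclusion

When the target is a surface class or a tree-width class, transducibility from a minor-closed class is equivalent to an inclusion. We have not described the order for arbitrary minor-closed targets. Inclusion of the target itself is not the general answer. For example, the ladder with four rungs has tree-width 2, but it is not a minor of a member of $\mathcal R_2$: it is 2-connected and has two disjoint cycles, whereas each block of such a member becomes a forest after deleting one vertex.

**Question 1.** Given the excluded minors of two minor-closed classes, can one decide whether the first transduces the second?

**Question 2.** What is the best exponent $\delta$ in Theorem 5.1 (2) for toroidal graphs drawn in the plane?
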